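# Which Modal Logics Have Cut-Free Hypersequent Calculi?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We characterise the normal modal logics that have a cut-free hypersequent calculus. A calculus may contain any set of rules of bounded formula height with the signed subformula property. We show that a logic has such a calculus if and only if its models satisfy a *maximum principle*. Contrary to expectation, K5 and KD5 pass this test. We give ordinary cut-free hypersequent calculi for them, with two and three additional rule schemata respectively and with coNP proof search. Every extension of K5 passes as well, whereas the logics of shift reflexivity fail. The characterisation also settles the existence problem for the modal cube and for all extensions of KTB and of S4.3, and makes it decidable for tabular logics.

## 1 Introduction

Hypersequents are among the simplest generalisations of Gentzen's sequents. They provide cut-free calculi for S5 and many other modal logics [Avr96, Lah13, Kur14]. When no hypersequent calculus can be found for a logic, the usual response is to enrich the structures. Kuznets and Lellmann [KL16] introduced *grafted hypersequents* because hypersequents appeared too weak for K5 and KD5. They also used them for the logic $\mathsf{KT}_\Box$ of *shift reflexivity*, axiomatised by $\Box(\Box p\to p)$, and for its serial extension $\mathsf{SDL}^+$.

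To know whether such an enrichment is necessary, one has to know what hypersequents can do when the rules are not confined to a convenient format. In this article we determine this for all normal modal logics at once.

The criterion is semantic. Fix formulae $A$ and $B$. Say that a world $v$ *dominates* a world $w$ if every signed subformula of the sequent $A\Rightarrow B$ that is true at $w$ is true at $v$. A logic satisfies the *maximum principle* if, whenever $B$ is a global consequence of $A$, the formula $B$ holds throughout each rooted model of the logic in which every world is dominated by a world satisfying $A$.

**Main Theorem.** *A normal modal logic has a cut-free hypersequent calculus, in the sense of Definition 2.2, if and only if it satisfies the maximum principle.*

The reason is that weakening and external contraction let one component absorb any component included in it. A cut-free derivation can therefore keep track of maximal worlds only. The theorem says that this is the sole obstruction. It has the following consequences.

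- Every extension of K5 has a cut-free hypersequent calculus, but $\mathsf{KT}_\Box$ and $\mathsf{SDL}^+$ have none. So of the four logics treated in [KL16], exactly the two of shift reflexivity lie beyond hypersequents.
- An extension of KTB has such a calculus iff it contains S5. In the modal cube, exactly KB, KDB and KTB have none.
- An extension of S4.3 has one iff its finite frames are closed under a simple folding operation.
- Every logic that has one is determined by an elementary class of frames, and is canonical.
- For tabular logics, existence is decidable.

The calculi produced by the general theorem may have infinitely many rules. For K5 and KD5 we give finitely many schemata and a proof search procedure of optimal complexity.

**Related Work.** Lahav [Lah13] and Lellmann [Lel14] construct cut-free hypersequent calculi from frame conditions and axioms of specified shapes. The limitative results of [LP13, Lel14] concern particular formats of rules with context restrictions. Exact characterisations are known for *structural* hypersequent rules over substructural and intuitionistic bases [CGT17, Lau19]. Bezhanishvili and Ghilardi [BG14] give a semantic criterion for a given modal hypersequent calculus to have the bounded proof property, which is weaker than cut elimination. We know of no earlier characterisation of the modal logics for which some cut-free hypersequent calculus exists.

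The earlier cut-free calculi for K5 known to us all use more structure than a hypersequent has. Examples are nested sequents [Brü09], grafted hypersequents [KL16] and layered sequents [GJK23]. Kushida [Kus26] uses hypersequents with two sorts of components. He proves cut elimination for twelve logics of the cube and refutes it for his systems for KB, KDB and KTB. Our results show that one sort suffices for the same twelve logics.

We borrow several ideas. One of our rules for K5 is a two-component version of the sequent rule used with restricted cuts by Takano [Tak01]. The other is a modal relative of Avron's communication rule [Avr91]. Building models from maximal underivable hypersequents is standard, see [Lah13]. Taking all valid one-step rules as a calculus is familiar from coalgebraic logic [Sch07]. Hiding part of a formula below the depth that rules can inspect is reminiscent of Tiu's argument for the necessity of deep inference [Tiu06].

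**Preliminaries and Notation.** Formulae are built from countably many variables using $\bot,\wedge,\vee,\to,\Box$. We write $\neg A$ for $A\to\bot$ and $\Diamond A$ for $\neg\Box\neg A$. The *height* of a formula is that of its syntax tree, atoms having height $0$. A *logic* is a consistent normal modal logic. For standard facts see [BdRV01, CZ97].

An *$L$-model* is a Kripke model in which all theorems of $L$ hold everywhere. It is *rooted* if some world reaches every world in finitely many steps. The theorems of $L$ are exactly the formulae true throughout all rooted $L$-models. If we *redefine* the variables of an $L$-model to denote the truth sets of formulae, we again obtain an $L$-model. We write $A\vdash_L B$ if $B$ holds throughout every $L$-model throughout which $A$ holds. Equivalently, $(A\wedge\Box A\wedge\dots\wedge\Box^nA)\to B\in L$ for some $n$.

A *signed formula* is $\mathsf TA$ or $\mathsf FA$. It is true at a world if $A$ holds or fails there, respectively. *Signed subformulae* are defined as usual: the sign is reversed on passing to the antecedent of an implication and is kept otherwise. The *closure* of a set of signed formulae consists of all signed subformulae of its members. For a set $x$ of signed formulae put

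$$b(x)=\{\mathsf TA:\mathsf T\Box A\in x\},\qquad d(x)=\{\mathsf FA:\mathsf F\Box A\in x\}.$$

We call $x$ a *Hintikka set* if it contains neither $\mathsf T\bot$ nor a pair $\mathsf TA,\mathsf FA$, and is saturated under the Boolean tableau rules. For example, $\mathsf F(A\wedge B)\in x$ requires $\mathsf FA\in x$ or $\mathsf FB\in x$. A *labelling* of a frame $(W,R)$ assigns a Hintikka set $\ell(w)$ to each world so that

- (L1) if $wRv$, then $b(\ell(w))\subseteq\ell(v)$;
- (L2) every member of $d(\ell(w))$ belongs to $\ell(v)$ for some $v$ with $wRv$.

The usual induction proves the *truth lemma*: if $p$ is made true at $w$ iff $\mathsf Tp\in\ell(w)$, then all members of $\ell(w)$ are true at $w$.

Given a finite closed set $\Phi$ and a model, the *$\Phi$-type* $\mathrm{tp}(w)$ is the set of members of $\Phi$ true at $w$. The map $\mathrm{tp}$ is a labelling. A type is *maximal* if it is maximal under inclusion among the types occurring in the model. We write $\chi_x$ for a formula saying that the type is exactly $x$.

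## 2 Hypersequent Calculi

We identify a *sequent* $\Gamma\Rightarrow\Delta$ with the finite set $\{\mathsf TA:A\in\Gamma\}\cup\{\mathsf FB:B\in\Delta\}$. A world *realises* a sequent if all its members are true there. A *hypersequent* is a finite set of sequents, its *components*, written $x_1\mid\dots\mid x_k$. Internal and external contraction are thus built in. A model *refutes* a hypersequent if each component is realised at some world.

**Definition 2.1** (Rules)**.** A *rule* consists of finitely many hypersequents $\mathcal H_1,\dots,\mathcal H_m$, its premisses, and a hypersequent $\mathcal H$, its conclusion. Its *instances* are

$$\frac{\mathcal G\mid\sigma\mathcal H_1\qquad\cdots\qquad\mathcal G\mid\sigma\mathcal H_m}{\mathcal G\mid\sigma\mathcal H}$$

for all substitutions $\sigma$ and hypersequents $\mathcal G$. The rule is *sound in a model* if, whenever the model refutes the conclusion of an instance, it refutes one of its premisses.

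A schema with context variables such as $\Gamma$ or $\Box\Sigma$ stands for the family of rules obtained by putting finite sets of variables in their place.

The system $\mathcal R_{\mathsf K}$ consists of the initial sequents $A\Rightarrow A$ and $\bot\Rightarrow$, internal and external weakening, the Boolean rules of Gentzen's LK, and the rule $\mathsf K$ below. All of them carry a side hypersequent $\mathcal G$. The cut rule does not belong to $\mathcal R_{\mathsf K}$.

$$\frac{\mathcal G\mid\Sigma\Rightarrow A}{\mathcal G\mid\Box\Sigma\Rightarrow\Box A}\ \mathsf K\qquad\qquad\frac{\mathcal G\mid\Gamma\Rightarrow\Delta,A\qquad\mathcal G\mid\Gamma,A\Rightarrow\Delta}{\mathcal G\mid\Gamma\Rightarrow\Delta}\ \mathsf{Cut}$$

All these rules are sound in every model.

**Definition 2.2** (Cut-free calculi)**.** A *cut-free hypersequent calculus for $L$* is a set $\mathcal R\supseteq\mathcal R_{\mathsf K}$ of rules such that:

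- (C1) in each rule, every signed formula in a premiss is a signed subformula of one in the conclusion;
- (C2) the formulae occurring in the rules have bounded height;
- (C3) if $A\in L$, then $\Rightarrow A$ is derivable in $\mathcal R$; and if $\Rightarrow A$ is derivable in $\mathcal R+\mathsf{Cut}$, then $A\in L$.

*Remark* 2.3. Condition (C2) prevents us from taking all theorems as initial sequents. It holds for every finite list of schemata, even with contexts restricted to finitely many patterns of formulae. The signs in (C1) prevent cuts on subformulae from being presented as logical rules. They also exclude the diagonal formulae in the usual rules for GL and Grz.

We presuppose no formula interpretation of hypersequents and no method of cut elimination. Our negative results also cover calculi on multisets, and calculi lacking some rules of $\mathcal R_{\mathsf K}$, as long as adding $\mathcal R_{\mathsf K}$, contraction and cut yields no new theorems. They do not cover ordered or sorted components, or rules that constrain the side hypersequent.

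## 3 A Hypersequent Calculus for K5

The logic K5 is determined by the Euclidean frames, and KD5 by the serial Euclidean frames. Call a frame $(W,R)$ *nested* if there is a set $Q\subseteq W$ such that

1. $R(w)\subseteq Q$ for all $w$, and $R(w)=Q$ for all $w\in Q$;
2. the successor sets $R(w)$ are linearly ordered by inclusion.

Nested frames are Euclidean. Every rooted Euclidean frame is nested, with $Q$ the set of worlds that have a predecessor. Hence K5 is the logic of nested frames, and KD5 that of serial nested frames. The two conditions give the rules $\mathsf 5$ and $\mathsf{com}$ of Figure 1.

Figure 1: The additional rules for K5 and KD5

$$\frac{\mathcal G\mid\Sigma\Rightarrow A,\Box\Pi}{\mathcal G\mid\Box\Sigma\Rightarrow\Box A\mid\ \Rightarrow\Box\Pi}\ \mathsf 5\qquad\qquad\frac{\mathcal G\mid\Sigma\Rightarrow\Box\Pi}{\mathcal G\mid\Box\Sigma\Rightarrow\ \mid\ \Rightarrow\Box\Pi}\ \mathsf{5D}$$

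$$\frac{\mathcal G\mid\Gamma_1,\Box\Sigma_2\Rightarrow\Delta_1\mid\Gamma_2\Rightarrow\Box\Pi_1,\Delta_2\qquad\mathcal G\mid\Gamma_1\Rightarrow\Box\Pi_2,\Delta_1\mid\Gamma_2,\Box\Sigma_1\Rightarrow\Delta_2}{\mathcal G\mid\Gamma_1,\Box\Sigma_1\Rightarrow\Box\Pi_1,\Delta_1\mid\Gamma_2,\Box\Sigma_2\Rightarrow\Box\Pi_2,\Delta_2}\ \mathsf{com}$$

**Definition 3.1.** Let $\mathcal R_{\mathsf{K5}}=\mathcal R_{\mathsf K}+\mathsf 5+\mathsf{com}$ and $\mathcal R_{\mathsf{KD5}}=\mathcal R_{\mathsf{K5}}+\mathsf{5D}$.

Both systems satisfy (C1) and (C2). As an example, from $\Box p\Rightarrow\Box p$ we obtain $\Rightarrow\neg\Box p,\Box p$. The rule $\mathsf 5$ gives $\Rightarrow\Box\neg\Box p\mid\ \Rightarrow\Box p$. Weakening both components gives $\Rightarrow\Box\neg\Box p,\Box p$, which is the Euclidean axiom.

**Proposition 3.2** (Soundness)**.** *The rules $\mathsf 5$ and $\mathsf{com}$ are sound in all models on nested frames, and $\mathsf{5D}$ is sound in the serial ones.*

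*Proof.* Let $w_1,w_2$ realise the two displayed components of the conclusion. For $\mathsf 5$, choose $v\in R(w_1)$ at which $A$ fails. Then $\Sigma$ holds at $v$. Since $v\in Q$, we have $R(w_2)\subseteq R(v)$, so all formulae in $\Box\Pi$ fail at $v$. For $\mathsf{5D}$, take any $v\in R(w_1)$.

For $\mathsf{com}$, suppose $R(w_1)\subseteq R(w_2)$. Then $\Box\Sigma_2$ holds at $w_1$ and all of $\Box\Pi_1$ fails at $w_2$, so the first premiss is refuted. The opposite inclusion gives the second premiss. □

**Theorem 3.3** (Completeness and complexity)**.** *A non-empty hypersequent is derivable in $\mathcal R_{\mathsf{K5}}$ iff no model on a nested frame refutes it. The same holds for $\mathcal R_{\mathsf{KD5}}$ and serial nested frames. Hence cut is admissible, and the two systems are cut-free hypersequent calculi for K5 and KD5. Backwards proof search in them can be implemented in coNP.*

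*Proof.* We describe the search for K5. It maintains a list of sequents, initially the components $x_1,\dots,x_k$ of the input. Entries are enlarged or appended, but never removed. Put

$$x\preceq y\quad\text{iff}\quad b(y)\subseteq b(x)\ \text{ and }\ d(x)\subseteq d(y).$$

At each stage we perform the first applicable step.

1. If an entry contains $\mathsf T\bot$ or a pair $\mathsf TA,\mathsf FA$, close the branch.
2. If an entry is not a Hintikka set, apply a Boolean rule to a formula witnessing this, keeping that formula.
3. If two entries are $\preceq$-incomparable, apply $\mathsf{com}$ to them. Take for $\Gamma_i\Rightarrow\Delta_i$ the whole entries, and for $\Box\Sigma_i,\Box\Pi_i$ all their boxed formulae.
4. Otherwise $\preceq$ is a total preorder. Let $D$ be the union of all sets $d(x)$, and let $Z$ be the non-empty set of entries with $d(x)=D$. Let $m$ be a $\preceq$-least member of $Z$, so that $b(m)=\bigcup_{z\in Z}b(z)$. Suppose that for some $x\in\{x_1,\dots,x_k,m\}$ and $\alpha\in d(x)$, no member of $Z$ includes $b(x)\cup\{\alpha\}$. Then append the entry
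$$b(x)\cup\{\alpha\}\cup\{\mathsf F\Box A:\mathsf FA\in D\}.$$

Step 4 is a backwards application of $\mathsf 5$ to $x$ and $m$, together with weakenings. So if all branches close, the input is derivable.

*Length of branches.* Let $n$ be the size of the closure of the input. All entries are subsets of this closure. Along a branch, $D$ and the sets $b(x_i)$ only grow. While $D$ stays constant, $Z$ only grows, and hence so does $b(m)$. Thus for each of the $k+1$ choices of $x$, the pair $(D,b(x))$ takes at most $(n+1)^2$ values.

Step 4 is never performed twice with the same triple $(D,b(x),\alpha)$, because the appended entry belongs to $Z$ as long as $D$ is unchanged. So at most $(k+1)(n+1)^2n$ entries are appended. In steps 2 and 3, each premiss strictly enlarges some entry. Therefore branches have polynomial length.

*Countermodel.* Suppose no step applies on an open branch. Let $Y=\{y\in Z:b(m)\subseteq y\}$. Take as worlds the members of $Y$, labelled by themselves, and new worlds $r_1,\dots,r_k$, labelled by the current $x_1,\dots,x_k$. Put

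$$R(y)=Y\quad(y\in Y),\qquad R(r_i)=\{y\in Y:b(x_i)\subseteq y\}.$$

The sets $b(x_i)$ form a chain, so this frame is nested. Condition (L1) holds at $r_i$ by definition, and at $y\in Y$ because $b(y)\subseteq b(m)$.

As step 4 does not apply to $m$, every $\alpha\in D$ belongs to a member of $Y$. This gives (L2) on $Y$. If $m\preceq x_i$, then $R(r_i)=Y$, so (L2) holds at $r_i$ too. Otherwise $b(m)\subseteq b(x_i)$. Then for $\alpha\in d(x_i)$, a member of $Z$ including $b(x_i)\cup\{\alpha\}$ exists and lies in $R(r_i)$. By the truth lemma the input is refuted.

With Proposition 3.2 this proves the equivalence. It also shows that the input is underivable iff some branch ends open, which is an NP condition.

For KD5, allow $\alpha$ to be absent in step 4, using $\mathsf{5D}$. The same argument then shows that every world has a successor. □

The bound is optimal, as both logics are coNP-complete [HR07].

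*Remark* 3.4. The calculi have a formula interpretation. Write $E_i$ for the formula $\bigwedge\Gamma_i\to\bigvee\Delta_i$ of the $i$th component, and read the hypersequent as $\bigvee_i(E_i\wedge\Box E_i\wedge\Box\Box E_i)$. Every world of a rooted Euclidean frame is at most two steps from the root, so the rules preserve validity under this reading. It differs from the customary reading $\bigvee_i\Box E_i$.

## 4 The Maximum Principle

Given formulae $A,B$, let $\Phi(A,B)$ be the closure of $\{\mathsf TA,\mathsf FB\}$. A world $v$ *dominates* $w$ if the $\Phi(A,B)$-type of $w$ is included in that of $v$.

**Definition 4.1** (Maximum principle)**.** A logic $L$ satisfies the *maximum principle* if the following holds for all $A,B$ with $A\vdash_LB$. If every world of a rooted $L$-model is dominated by a world at which $A$ holds, then $B$ holds throughout the model.

Equivalently, the hypothesis says that $A$ holds at all worlds of maximal type. We shall also use a version that refers to a single layer of modalities.

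**Definition 4.2** (Retraction property)**.** A *retraction* consists of a rooted $L$-model $\mathfrak M$, finite sets of formulae $\mathcal E_\Box$ and $\mathcal E_\Diamond$, a finite set $X$ of worlds, and a map $f:\mathfrak M\to X$. We require that $f$ is the identity on $X$, that its fibres are definable by formulae, and that each of the formulae

$$E\ \ (E\in\mathcal E_\Box\cup\mathcal E_\Diamond),\qquad\Box E\ \ (E\in\mathcal E_\Box),\qquad\Diamond E\ \ (E\in\mathcal E_\Diamond)$$

holds at $f(w)$ whenever it holds at $w$.

The logic $L$ has the *retraction property* if for every retraction and every $x_0\in X$ there are an $L$-model $\mathfrak N$ and a map $g:\mathfrak N\to X$, with definable fibres and with $x_0$ in its range, such that for all worlds $v$ of $\mathfrak N$:

- (R1) if $E\in\mathcal E_\Box$ and $\Box E$ holds at $g(v)$, then $E$ holds at $g(v')$ for all successors $v'$ of $v$;
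- (R2) if $E\in\mathcal E_\Diamond$ and $\Diamond E$ holds at $g(v)$, then $E$ holds at $g(v')$ for some successor $v'$ of $v$.

Call a rule *flat* if it satisfies (C1), each premiss has a single component, all its formulae have the form $p$ or $\Box p$, and no variable occurs with both signs. Let $\mathcal F_L$ consist of $\mathcal R_{\mathsf K}$ and all flat rules that are sound in every rooted $L$-model.

**Theorem 4.3** (Characterisation)**.** *For every logic $L$ the following are equivalent:*

1. *$L$ has a cut-free hypersequent calculus;*
2. *$L$ satisfies the maximum principle;*
3. *$L$ has the retraction property;*
4. *$\mathcal F_L$ is a cut-free hypersequent calculus for $L$.*

The implication from 4 to 1 is trivial. The other three are Propositions 4.5–4.7.

### 4.1 From Calculi to the Principle

We first supply an arbitrary calculus with models.

**Lemma 4.4** (Models of a calculus)**.** *Let $\mathcal R$ be a cut-free hypersequent calculus for $L$, and let $u$ be a maximal $L$-consistent set. There is an $L$-model in which all rules of $\mathcal R$ are sound and which has a world satisfying exactly the formulae in $u$.*

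*Proof.* Call a set of sequents *open* if none of its finite subsets is derivable in $\mathcal R+\mathsf{Cut}$. The set of all sequents $\Gamma\Rightarrow$ with finite $\Gamma\subseteq u$ is open. Otherwise weakening would give a derivation of a single such sequent, and hence of $\Rightarrow\neg\bigwedge\Gamma$, contradicting (C3). Extend it to a maximal open set $\mathcal M$. Then:

$(*)$ If all components of the conclusion of a rule instance lie in $\mathcal M$, then so do all components of some premiss.

Indeed, suppose the $j$th premiss has a component $y_j\notin\mathcal M$ for every $j$. By maximality, $\mathcal G_j\mid y_j$ is derivable for some finite $\mathcal G_j\subseteq\mathcal M$. Add all $\mathcal G_j$ to the side hypersequent of the instance. All premisses become derivable by external weakening, while the conclusion is still included in $\mathcal M$. This is impossible.

By $(*)$ for weakening, $\mathcal M$ is closed under subsets. Call a set of signed formulae *coherent* if all its finite subsets lie in $\mathcal M$. Let $W$ be the set of maximal coherent sets. Every coherent set extends to one, by Zorn's lemma.

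By $(*)$ for cut, each $w\in W$ contains $\mathsf TA$ or $\mathsf FA$ for every $A$. By $(*)$ for the initial sequents and the Boolean rules, $w$ is a Hintikka set. Put $wRv$ iff $b(w)\subseteq v$. If $\alpha\in d(w)$, then $b(w)\cup\{\alpha\}$ is coherent by $(*)$ for $\mathsf K$. So the identity is a labelling of $(W,R)$.

In the model given by the truth lemma, the signed formulae true at $w$ are exactly its members. Thus the realised sequents are exactly those in $\mathcal M$, and $(*)$ says that the rules are sound. For $A\in L$ the sequent $\Rightarrow A$ is derivable and so is not realised. Hence this is an $L$-model. Finally, $\{\mathsf TA:A\in u\}$ is coherent and extends to the required world. □

The next argument is the core of the theorem. We surround $A$ by a long chain of redundant disjunctions. No formula in a rule is high enough to reach from a box above the chain to a chosen link deep inside it. The rules therefore cannot detect a change of meaning at that link.

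**Proposition 4.5.** *If $L$ has a cut-free hypersequent calculus, then it satisfies the maximum principle.*

*Proof.* Let $\mathcal R$ be such a calculus, with formulae of height at most $h\geq1$. Suppose the principle fails for $A\vdash_LB$ in the rooted $L$-model $\mathfrak M$, and put $\Phi=\Phi(A,B)$.

Apply Lemma 4.4 to the set $u$ of formulae true at the root of $\mathfrak M$. Call the resulting model $\mathfrak N$, and let $\mathfrak N_0$ be its submodel generated by the world satisfying $u$. The same $\Phi$-types occur in $\mathfrak M$ and in $\mathfrak N_0$, namely those $x$ with $\Diamond^j\chi_x\in u$ for some $j$. Let $\delta$ be the disjunction of the corresponding formulae $\chi_x$. Then:

- (a) $\delta$ holds throughout $\mathfrak N_0$;
- (b) every world of $\mathfrak N$ satisfying $\delta$ is dominated by a world of $\mathfrak N_0$ satisfying $A$;
- (c) at some world of $\mathfrak N_0$, $A$ holds and $B$ fails.

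For (c), apply (b) to a world of $\mathfrak N_0$ at which $B$ fails.

Put $A_0=A$ and $A_{i+1}=A_i\vee\bot$. Choose $k\geq1$ such that $A_k$ is not a subformula of $B$, and let $P=A_{k+h}$. Since $P$ is equivalent to $A$, there is an $n$ such that

$$C:=(P\wedge\Box P\wedge\dots\wedge\Box^nP)\to B$$

belongs to $L$. We show that $\Rightarrow C$ is not derivable in $\mathcal R$, contradicting (C3).

Let $\Psi$ be the closure of $\{\mathsf FC\}$. For a formula $E$, let $E^*$ be the result of replacing all occurrences of $A_k$ by $A\vee\delta$. We extend this notation to signed formulae and sequents. Members of $\Phi$ are unaffected. Moreover, $A_i^*$ is equivalent to $A$ for $i<k$, and to $A\vee\delta$ for $i\geq k$.

Call a world of $\mathfrak N$ *good* if it satisfies $\delta\to A$. Let $\mathcal D$ be the set of sequents $x\subseteq\Psi$ such that $x^*$ is realised at a good world. By (a) and (c), $\{\mathsf FC\}\in\mathcal D$.

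*Claim 1. If $x\subseteq\Psi$ and $x^*$ is realised at any world $w$ of $\mathfrak N$, then $x\in\mathcal D$.*

If $w$ is not good, it satisfies $\delta$. Choose a dominating world $v$ by (b). It is good, and we check that it realises $x^*$. Members of $\Phi$ true at $w$ are true at $v$, and $\mathsf T\bot$ is true nowhere. The signed formulae $\mathsf TA_i^*$ and $\mathsf T\Box^jP^*$, and the conjunctions of the latter, are all true at $v$, by (a) and because $A$ holds at $v$. The only remaining member of $\Psi$ is $\mathsf FC$. If $C^*$ fails at $w$, then $B$ fails at $w$ and hence at $v$, so $C^*$ fails at $v$.

*Claim 2. If all components of the conclusion of an instance of a rule of $\mathcal R$ lie in $\mathcal D$, then so do all components of some premiss.*

Let $\sigma$ be the substitution of the instance, and define $\tau(p)=\sigma(p)^*$. Consider a signed formula $s\pi$ of the rule, with sign $s$. We have $s\,\sigma(\pi)\in\Psi$: for the conclusion this holds by assumption, and for the premisses by (C1).

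The formulae $\tau(\pi)$ and $\sigma(\pi)^*$ coincide unless some occurrence of $A_k$ in $\sigma(\pi)$ has its main connective in $\pi$ itself. Such an occurrence lies at depth less than $h$. Now $\sigma(\pi)$ is a subformula of $C$, and $A_k$ occurs in $C$ only at depth $h$ inside the displayed copies of $P$. So in this exceptional case $\sigma(\pi)=A_i$ with $k\le i<k+h$, the sign $s$ is $\mathsf T$, and $\tau(\pi)=A_i$. Then $\tau(\pi)$ is equivalent to $A$, while $\sigma(\pi)^*$ is equivalent to $A\vee\delta$. In either case:

> $s\,\tau(\pi)$ implies $s\,\sigma(\pi)^*$ at every world, and the converse holds at good worlds.

Consider the $\tau$-instance of the rule with empty side hypersequent. By the converse implication, $\mathfrak N$ refutes its conclusion. By soundness, $\mathfrak N$ refutes one of its premisses. By the direct implication and Claim 1, the components of the corresponding $\sigma$-premiss lie in $\mathcal D$. Those of the side hypersequent lie in $\mathcal D$ by assumption. This proves Claim 2.

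By induction on derivations, no hypersequent included in $\mathcal D$ is derivable in $\mathcal R$. In particular, $\Rightarrow C$ is not. □

### 4.2 From the Principle to Calculi

**Proposition 4.6.** *The maximum principle implies the retraction property.*

*Proof.* Let a retraction and $x_0\in X$ be given. Take distinct variables $c_x$ for $x\in X$ and $e_E$ for $E\in\mathcal E_\Box\cup\mathcal E_\Diamond$. Let $\mathfrak M'$ be obtained from $\mathfrak M$ by redefining $c_x$ to denote $f^{-1}(x)$ and $e_E$ to denote the truth set of $E$. Put

$$\widehat E=e_E\wedge\bigvee\{c_x:E\text{ holds at }x\text{ in }\mathfrak M\}.$$

Since $f$ preserves $E$, the truth set of $\widehat E$ in $\mathfrak M'$ is that of $E$ in $\mathfrak M$. Let $\theta_x$ be the conjunction of the following formulae:

- $c_x$, and $\neg c_y$ for all $y\neq x$;
- $\Box\widehat E$ for all $E\in\mathcal E_\Box$ such that $\Box E$ holds at $x$ in $\mathfrak M$;
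- $\Diamond\widehat E$ for all $E\in\mathcal E_\Diamond$ such that $\Diamond E$ holds at $x$ in $\mathfrak M$.

Put $A=\bigvee_{x\in X}\theta_x$ and $B=\neg\theta_{x_0}$. Each member of $\Phi(A,B)$ expresses a constant or a positive Boolean combination of the formulae $c_x$, $\neg c_x$, $e_E$, $\Box\widehat E$ with $E\in\mathcal E_\Box$, and $\Diamond\widehat E$ with $E\in\mathcal E_\Diamond$. Hence $f(w)$ dominates $w$ in $\mathfrak M'$. Moreover, $A$ holds on $X$ and $B$ fails at $x_0$.

By the maximum principle, $A\nvdash_LB$. So there is an $L$-model $\mathfrak N$ in which $A$ holds everywhere and $\theta_{x_0}$ holds somewhere. Let $g(v)$ be the unique $x$ such that $\theta_x$ holds at $v$. If $\widehat E$ holds at $v'$, then $E$ holds at $g(v')$. This gives (R1) and (R2). □

**Proposition 4.7.** *If $L$ has the retraction property, then $\mathcal F_L$ is a cut-free hypersequent calculus for $L$.*

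*Proof.* Conditions (C1) and (C2) are clear. All rules of $\mathcal F_L+\mathsf{Cut}$ are sound in all rooted $L$-models, which gives the second half of (C3). For the first half, suppose that $\Rightarrow C$ is not derivable in $\mathcal F_L$. We show $C\notin L$.

Let $\Psi$ be the closure of $\{\mathsf FC\}$. Let $\mathcal D$ be a maximal underivable hypersequent that contains $\{\mathsf FC\}$ and whose components are subsets of $\Psi$. By (C1), the proof of $(*)$ applies to $\mathcal D$ and the rules of $\mathcal F_L$. Consequently $\mathcal D$ is closed under subsets, and the set $\mathcal X$ of its maximal components consists of Hintikka sets.

For each $\alpha=sE\in\Psi$ take a variable $p_\alpha$, and put $\sigma(p_\alpha)=E$. Let $\alpha^0=s\,p_\alpha$. If $\alpha=s\,\Box E'$, let also $\alpha^1=s\,\Box p_{sE'}$. Thus $\sigma$ sends both $\alpha^0$ and $\alpha^1$ to $\alpha$. For $x\in\mathcal X$, let $x^\flat$ consist of all $\alpha^0$ and $\alpha^1$ with $\alpha\in x$. Let $\Theta$ be the closure of $\bigcup_{x\in\mathcal X}x^\flat$.

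Consider the flat rule with conclusion $\{x^\flat:x\in\mathcal X\}$ whose premisses are all sequents $y\subseteq\Theta$ with $\sigma y\notin\mathcal D$. Its $\sigma$-instance violates $(*)$, so the rule is not in $\mathcal F_L$. It is therefore unsound in some rooted $L$-model. After redefining the variables, we obtain a rooted $L$-model $\mathfrak M$ in which

- each $x^\flat$ is realised, say at $w_x$;
- the $\Theta$-type of every world $w$ satisfies $\sigma(\mathrm{tp}(w))\in\mathcal D$.

For each type, choose $x\in\mathcal X$ including its $\sigma$-image, and set $f(w)=w_x$ for all worlds $w$ of that type. Then $\mathrm{tp}(w)\subseteq x^\flat$. For the type of $w_x$ the only possible choice is $x$, by maximality. So $\mathrm{tp}(w_x)=x^\flat$ and $f(w_x)=w_x$.

Let $E_\beta$ be $p_\beta$ if $\beta$ has sign $\mathsf T$, and $\neg p_\beta$ otherwise. Put

$$\mathcal E_\Box=\{E_\beta:\beta\in b(x),\ x\in\mathcal X\},\qquad\mathcal E_\Diamond=\{E_\beta:\beta\in d(x),\ x\in\mathcal X\}.$$

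The formulae that a retraction must preserve all express members of $\Theta$, so $f$ is a retraction. For the $\beta$ in question, $E_\beta$ holds at $w_x$ iff $\beta\in x$. Also, $\Box E_\beta$ holds at $w_x$ if $\beta\in b(x)$, and $\Diamond E_\beta$ holds there if $\beta\in d(x)$.

Choose $x_0\in\mathcal X$ containing $\mathsf FC$, and let $\mathfrak N$ and $g$ be given by the retraction property for $w_{x_0}$. Put $\ell(v)=x$ when $g(v)=w_x$. By (R1) and (R2), $\ell$ is a labelling. The valuation of the truth lemma is definable in $\mathfrak N$, because the fibres of $g$ are. So it yields an $L$-model in which $C$ fails. □

This completes the proof of Theorem 4.3.

*Remark* 4.8. Write $\Box^{\le k}A$ for $A\wedge\Box A\wedge\dots\wedge\Box^kA$, and $\Diamond^{\le k}$ for its dual. A logic is *pretransitive* if it contains $\Box^{\le k}p\to\Box^{k+1}p$ for some $k$. In that case $\Diamond^{\le k}$, evaluated at a root, ranges over the whole model. Soundness of a rule in all rooted $L$-models is then membership of a single formula in $L$. Hence $\mathcal F_L$ is a decidable set of rules for every decidable pretransitive $L$.

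## 5 Applications

Since flat rules suffice, every logic with a cut-free hypersequent calculus has a first-order semantics.

**Theorem 5.1** (Canonicity)**.** *Every logic with a cut-free hypersequent calculus is determined by an elementary class of frames and is canonical. In particular, GL and Grz have no such calculus.*

*Proof.* In a flat rule of $\mathcal F_L$, substitute its negation for each variable of sign $\mathsf F$. Each component then expresses a conjunction of formulae of the forms $p$, $\Box p$ and $\Diamond p$. Let $S_i$ be these conjunctions for the conclusion and $T_j$ those for the premisses. With $\mathsf E$ the diamond of the universal modality, soundness of the rule is expressed by the instances of the Sahlqvist formula

$$\bigwedge_i\mathsf ES_i\to\bigvee_j\mathsf ET_j.$$

Extend K with the universal modality by all these formulae. By Sahlqvist's theorem, the resulting logic $\Lambda$ is determined by the elementary class $\mathcal K$ of frames validating them.

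The rules of $\mathcal F_L$ are sound in all models on frames in $\mathcal K$, so $L$ is valid in $\mathcal K$. Conversely, every rooted $L$-model is a $\Lambda$-model, because each formula $\mathsf EA$ is equivalent in it to a constant. Hence every non-theorem of $L$ fails in $\mathcal K$. A logic determined by an elementary class is canonical [Fin75], and GL and Grz are not canonical [CZ97]. □

For positive results we use the following observation. Suppose $L$ is pretransitive and has the finite model property. Then:

$(\dagger)$ For every finite closed $\Phi$, each rooted $L$-model has the same $\Phi$-types as some model on a finite rooted $L$-frame.

Indeed, the formula $\bigwedge_x\Diamond^{\le k}\chi_x\wedge\Box^{\le k}\bigvee_x\chi_x$, with $x$ ranging over the types that occur, is $L$-consistent.

For such $L$, the maximum principle follows from this *relabelling condition*: given a model on a finite rooted $L$-frame and a world $u$ of maximal type, some $L$-frame has a labelling by maximal types of the model, one of which is $\mathrm{tp}(u)$. To see this, suppose all maximal types contain $\mathsf TA$ and $B$ fails somewhere. Then $\mathsf FB$ belongs to a maximal type, and the truth lemma gives $A\nvdash_LB$.

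### 5.1 Euclidean and Symmetric Logics

**Theorem 5.2.** *Every extension of K5 has a cut-free hypersequent calculus.*

*Proof.* Extensions of K5 are pretransitive, and they have the finite model property [Nag81]. We verify the relabelling condition. Let $r$ be the root, and let $Q$ be the set of worlds with a predecessor. We may assume $Q\neq\varnothing$, since otherwise $r$ is the only world.

Write $b(w)$ and $d(w)$ for $b(\mathrm{tp}(w))$ and $d(\mathrm{tp}(w))$. These have constant values $b_Q$ and $d_Q$ on $Q$, and $b_Q\subseteq b(r)$ and $d(r)\subseteq d_Q$. For each $w\in Q$ choose a dominating world $f(w)$ of maximal type, with $f(w)=w$ if $w$ has maximal type.

*Case 1: $f(Q)\subseteq Q$.* Label each $w\in Q$ by $\mathrm{tp}(f(w))$. This enlarges its type without changing $b$ or $d$. If $u\in Q$, restrict to the generated subframe $Q$. Otherwise $u=r$, and we label $r$ by its own type. In both situations we obtain the required labelling.

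*Case 2: $f(w)=r\notin Q$ for some $w\in Q$.* Then $d_Q\subseteq d(r)$. So $b(v)\subseteq b(r)$ and $d(v)\subseteq d(r)$ for every world $v$. Label $r$ by $\mathrm{tp}(u)$ and each $v\in R(r)$ by $\mathrm{tp}(f(v))$. Give every remaining world the label of some member of $R(r)$.

All labels on $Q$ include $b(r)$, which gives (L1). Each member of $d(r)$ belongs to a label on $R(r)$, and every world sees all of $R(r)$. This gives (L2). □

**Theorem 5.3.** *An extension of KTB has a cut-free hypersequent calculus iff it contains S5. Neither KB nor KDB has one.*

*Proof.* Extensions of S5 are covered by Theorem 5.2. For the negative part put

$$A=(p\wedge\Diamond\neg p)\vee(\neg p\wedge\Box\neg p),\qquad B=\neg p.$$

Then $A\vdash_{\mathsf{KB}}B$. Indeed, a world satisfying $p$ would have a successor satisfying $\Box\neg p$, contradicting symmetry. The members of $\Phi(A,B)$ express constants or positive combinations of $p$, $\neg p$, $\Diamond\neg p$ and $\Box\neg p$.

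Let $L\supseteq\mathsf{KTB}$ not contain S5. Then $\Box\neg p\wedge\Diamond\Diamond p$ holds at some world $r$ of the canonical model of $L$, which is reflexive and symmetric. Let $\mathfrak M$ be the submodel generated by $r$, and take $rRwRv$ with $p$ true at $v$.

By symmetry $v$ satisfies $p\wedge\Diamond\neg p$. By reflexivity, $v$ dominates every world satisfying $p$, and $r$ dominates every other world. Both satisfy $A$, and $B$ fails at $v$. So the maximum principle fails for $L$. The model $\mathfrak M$ obtained for $L=\mathsf{KTB}$ also refutes the principle for KB and KDB. □

**Corollary 5.4** (The modal cube)**.** *Of the fifteen logics of the modal cube, exactly KB, KDB and KTB have no cut-free hypersequent calculus.*

*Proof.* For K, KD, KT, K4, KD4 and S4, add side hypersequents to the standard cut-free sequent calculi. The other six logics extend K5. □

### 5.2 Shift Reflexivity

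The logics of shift reflexivity have cut-free grafted hypersequent calculi [KL16]. Here the graft cannot be removed.

**Theorem 5.5.** *Neither $\mathsf{KT}_\Box$ nor $\mathsf{SDL}^+$ has a cut-free hypersequent calculus.*

*Proof.* Put $A=\neg p\vee\neg q\vee\Box\neg q$ and $B=\neg(\Box q\wedge\Diamond p)$. Suppose $A$ holds globally and $B$ fails at some world. That world has a successor satisfying $p$ and $q$, and hence $\Box\neg q$. This contradicts shift reflexivity. So $A\vdash_{\mathsf{KT}_\Box}B$.

The members of $\Phi(A,B)$ express constants or positive combinations of $p,\neg p,q,\neg q,\Box q,\Box\neg q,\Diamond p$. Consider the following model with root $r$. The last column lists which of these seven formulae hold.

| world | successors | true formulae |
|---|---|---|
| $r$ | $u$ | $p,\ q,\ \Box\neg q,\ \Diamond p$ |
| $u$ | $u,v$ | $p,\ \neg q,\ \Diamond p$ |
| $v$ | $v,t$ | $\neg p,\ q,\ \Box q,\ \Diamond p$ |
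| $t$ | $t,u$ | $p,\ q,\ \Diamond p$ |

The frame is serial and shift reflexive. The formula $A$ holds at $r$, $u$ and $v$, and $r$ dominates $t$. But $B$ fails at $v$. □

### 5.3 Linear and Tabular Logics

Every extension of S4.3 has the finite model property [Bul66]. Its finite rooted frames are chains of clusters, which we write as sequences $(c_1,\dots,c_n)$ of cluster sizes, starting at the root. A *fold* replaces a block $c_i,\dots,c_j$ with $i<j$ by the single entry $c_i+\dots+c_j-1$.

A fold can be described as follows. Choose $r$ in the $i$th cluster and $t$ in the $j$th. Put $wR^*v$ iff $wRv$, or $wRt$ and $rRv$. The folded frame is the restriction of $R^*$ to $W\setminus\{t\}$.

**Theorem 5.6.** *An extension $L$ of S4.3 has a cut-free hypersequent calculus iff its finite rooted frames are closed under folds.*

*Proof.* Suppose $L$ has the retraction property. Let $(W,R)$ be a finite rooted $L$-frame, with $r$ strictly below $t$. Choose a valuation under which every subset is definable. Put $X=W\setminus\{t\}$ and $f(t)=r$. Let $\mathcal E_\Diamond$ define the fibres of $f$, and let $\mathcal E_\Box$ define the sets $R^*(x)$ for $x\in X$.

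This is a retraction. Each of these sets contains $r$ if it contains $t$. Diamonds pass from $t$ to $r$ because $rRt$. If $\Box E$ holds at $t$ with $E\in\mathcal E_\Box$, then $E$ holds at $t$, hence at $r$, and hence at all successors of $r$.

Take $\mathfrak N$ and $g$ for a root $x_0$. By (R1), $g$ is a homomorphism into the folded frame. By (R2), if $g(v)Ry$ with $y\in X$, then some successor of $v$ is mapped to $y$. If $g(v)Rt$, then some successor is mapped to $r$. So whenever $g(v)R^*y$, a world mapped to $y$ is reached from $v$ in at most two steps. The fibres are definable and $\mathfrak N$ satisfies the transitivity axiom, so one step suffices. Thus $g$ is a p-morphism onto the folded frame with definable fibres, and the folded frame validates $L$.

Conversely, assume closure under folds. We verify the relabelling condition. Start with the labelling $\mathrm{tp}$ and remove worlds one at a time. We maintain a labelling $\ell$ of a finite rooted $L$-frame in which every maximal type occurs and in which $wRv$ implies $b(\ell(w))\subseteq b(\ell(v))$.

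Suppose $\ell(t)$ is not a maximal type. Choose $r$ whose label is a maximal type including $\ell(t)$. If $tRr$, delete $t$. The result is a p-morphic image, obtained by sending $t$ to another point of its cluster or, if there is none, to the next cluster. Otherwise $r$ is strictly below $t$, and we fold.

In both cases every remaining world that saw $t$ now sees $r$, so (L2) is preserved. A new arrow from $w$ to $v$ arises only when $wRt$ and $rRv$. In that case

$$b(\ell(w))\subseteq b(\ell(t))\subseteq b(\ell(r))\subseteq b(\ell(v))\cap\ell(v),$$

so (L1) and the invariant are preserved too. The process ends when all labels are maximal types. □

For instance, the logic of the two-element chain has a cut-free hypersequent calculus. That of the three-element chain has none, since $(1,1,1)$ folds to $(2)$.

**Theorem 5.7** (Decidability)**.** *It is decidable whether the logic of a given finite set of finite frames has a cut-free hypersequent calculus.*

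*Proof.* Such a logic $L$ is pretransitive. By Jónsson's lemma, its finite rooted frames are the p-morphic images of point-generated subframes of the given frames. They form a computable finite list.

By $(\dagger)$, a rooted $L$-model has only finitely many modally inequivalent worlds. Identifying equivalent worlds therefore gives a model on a frame in the list in which every subset is definable. Maps with definable fibres factor through this identification.

In Definition 4.2 we may take $\mathfrak N$ to be rooted, by passing to a generated submodel. So both $\mathfrak M$ and $\mathfrak N$ may be taken to be based on frames in the list, with arbitrary sets of worlds in place of formulae. The retraction property then has finitely many instances, each of which can be checked. □

## 6 Conclusion

Whether a normal modal logic has a cut-free hypersequent calculus is decided by one property of its models, the maximum principle. When the principle holds, rules of height one suffice. When it fails, no rules of bounded height with the signed subformula property can help. The boundary is not where it was thought to be: K5 and all its extensions lie inside it, while shift reflexivity lies outside.

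**Future work.** Theorem 4.3 allows infinitely many rules, and we have not characterised the logics for which finitely many schemata with context variables suffice. We have also not given a syntactic cut elimination procedure for $\mathcal R_{\mathsf{K5}}$. Finally, it would be interesting to find the analogue of the maximum principle for intermediate logics, where it could extend the classification of [Lau19] from structural to logical rules.
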